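\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Global Determinacy without Pure Fiscal Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a nonlinear New Keynesian model with Rotemberg pricing and
passive monetary policy, equilibrium is known to be globally unique when
primary surpluses ignore public debt, and indeterminate under any positive
linear feedback. I give necessary and sufficient conditions for global
determinacy under convex interest-rate rules and arbitrary nondecreasing
surplus rules $S(b)$. Monetary policy must be passive at every inflation rate
and, outside a borderline case that I also resolve, must let the real interest
rate turn negative. Fiscal policy must admit a single stationary debt level
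and satisfy $\int_{|b|\geq 1}|S(b)|b^{-2}db<\infty$. Pure fiscal dominance is
therefore not necessary: Surpluses may rise with debt everywhere and without
bound. An equilibrium then exists exactly on an interval of initial debts,
whose ceiling obeys a sharp closed-form bound. I also answer in the negative
the open question of whether global uniqueness extends to Calvo pricing. At
conventional parameter values, pure fiscal dominance with passive monetary
policy admits a continuum of equilibria in which price dispersion grows
forever and output collapses.
\end{abstract}

\section{Introduction}

Since Leeper (1991), monetary-fiscal regimes have been classified by their
behavior near the inflation target. The classification can mislead once
distant paths are admitted. Under the Taylor principle, the lower bound on the
nominal interest rate creates a second steady state and equilibria leading to
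it (Benhabib, Schmitt-Groh\'{e} and Uribe, 2001). On the fiscal side, any
positive linear response of surpluses to debt enforces the government's
intertemporal budget constraint (Bohn, 1998), which then cannot determine
inflation (Cochrane, 2023, Sec.~5.4).

The closest work to the present one is Piergallini (2026), whose model and
definition of equilibrium I adopt. He considers surplus rules
$s=\bar s+\alpha b$, where $b$ is real debt. When the interest-rate rule is
passive, with asymptotic slope below one, he proves that equilibrium is
globally unique for $\alpha=0$ and indeterminate for $0<\alpha<r$, where $r$
is the steady-state real rate. He concludes that determinacy requires
\emph{pure} fiscal dominance, that is, surpluses independent of real debt. He
reports the range of debts for which an equilibrium exists in a numerical
example, and leaves open whether his results hold under Calvo (1983)
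pricing.\footnote{As described by Piergallini (2026), Kaplan (2026) studies
uniqueness under bounds on inflation. No such bounds are imposed here.}

This paper goes further in three directions. First, it characterizes global
determinacy for every nondecreasing surplus rule $S(b)$ and every convex
interest-rate rule that is either active or passive at the target
(Theorem~\ref{main}). The necessity of pure dominance turns out to be a
consequence of linearity. The exact dividing line is the convergence of
$\int |S(b)|b^{-2}db$ in both tails. A determinate rule can agree with
$\bar s+\alpha b$, for $\bar s>0$ and $0<\alpha<r$, on any prescribed bounded
range of debt. The restriction on the asymptotic slope of the monetary rule is
also replaced by an exact condition.\footnote{Canzoneri, Cumby and Diba (2001)
give a sufficient condition for solvency under time-varying linear feedback.
The identity behind the integral test is the bubble characterization of
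Montrucchio (2004), stated in continuous time by Hirano and Toda (2024): A
price exceeds the present value of dividends exactly when the dividend yield
is integrable. What is added here is a test on the rule itself, and its role in
a necessary and sufficient condition for uniqueness. Piergallini (2012) shows
that convex surplus rules can generate multiple steady states and
indeterminacy, which anticipates the role of condition (F1) below.}

Second, the paper identifies the initial debts for which the unique
equilibrium exists (Theorem~\ref{range}). They form an interval, and no
determinate regime can raise its ceiling to $b^*u'(y^*)/u'(\bar y)$, where
stars denote the steady state and $\bar y$ is productive capacity. This bound
is sharp.

Third, the paper settles the Calvo question in the negative
(Theorem~\ref{calvo}). Growing price dispersion lowers output, falling output
requires a low real rate, and a passive central bank delivers that rate through
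the very inflation that feeds dispersion. I construct a continuum of such
equilibria under pure fiscal dominance, all with the same initial debt and
dispersion. Marsal, Rabitsch and Kaszab (2023) show that a spiral between
dispersion and inflation can destabilize a Calvo model even under the Taylor
principle. The point here is that such a spiral can satisfy every equilibrium
condition, and that the debt valuation equation does not remove the
multiplicity.

Section 2 describes the economy. Section 3 states the results and explains
them, and Section 4 concludes. The Appendices contain the proofs.

\section{The Model}

\subsection{The Private Sector}

A continuum of household-firms $j$ maximize
\[
\int_0^\infty e^{-rt}\Big[u(c)-z(h)-\frac{\gamma}{2}
\big(\dot P_j/P_j-\pi^*\big)^2\Big]dt,\qquad r,\gamma>0,
\]
where $c$ is consumption, $h$ is hours, $\pi^*$ is the inflation target, and
the last term is the price-adjustment cost of Rotemberg (1982). Each produces
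$f(h)$ and faces demand $(P_j/P)^{-\epsilon}y$, with $\epsilon>1$. The
functions $u,z,f$ are twice continuously differentiable and strictly
increasing. The function $u$ satisfies the Inada conditions and
$-cu''/u'\geq1$. The function $z$ is strictly convex on $[0,\bar h)$, with
$z'(0)<\infty$ and $z'\to\infty$ as $h\to\bar h$. The function $f$ is concave,
with $f(0)=0$ and $f/f'\to0$ as $h\to0$. Capacity is $\bar y=f(\bar h)$.

Let $\theta=\ln u'(y)$, which exceeds $\theta_{\min}=\ln u'(\bar y)$, and let
$R$ be the nominal interest rate. In a symmetric equilibrium $c=y$, and the
Euler equation and the Phillips curve are (Piergallini, 2026, Sec.~2 and
Appendix A)
\begin{equation}\label{real}
\dot\theta=r-(R-\pi),\qquad \dot\pi=r(\pi-\pi^*)-G(\theta),
\end{equation}
where, with $h=f^{-1}(y)$,
\[
G(\theta)=\frac1\gamma\Big[\epsilon\,\frac{y z'(h)}{f'(h)}
-(\epsilon-1)\,y u'(y)\Big].
\]
The term $yz'/f'$ has a positive derivative in $y$, while $yu'$ is
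nonincreasing. Hence $G'<0$, with $G\to+\infty$ as $\theta\to\theta_{\min}$
and $G\to\Gamma_0\in[-\infty,0)$ as $\theta\to\infty$. Let $\theta^*$ be the
zero of $G$ and $y^*$ the corresponding output. Note also that
$-G\leq Ce^{\theta}$. Throughout, $c$ and $C$ in estimates denote positive
constants.

\subsection{The Public Sector}

The central bank sets $R=R(\pi)$. The rule is continuously differentiable,
strictly increasing and strictly convex, with $R\to0$ as $\pi\to-\infty$.
Write
\[
\rho(\pi)=R(\pi)-\pi,\qquad F(\pi)=\rho(\pi)-r,\qquad
\rho_\infty=\lim_{\pi\to\infty}\rho(\pi)\in[-\infty,\infty].
\]
The target satisfies $F(\pi^*)=0$, and policy is either active or passive
there: $R'(\pi^*)\neq1$. If $F$ has a second zero $\pi'$, I assume, as does
Piergallini (2026), that it supports a steady state, that is,
$\Gamma_0<r(\pi'-\pi^*)$. This is automatic when $\Gamma_0=-\infty$, for
instance when relative risk aversion is a constant above one.

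The primary surplus is $S(b)$, where $S:\mathbb R\to\mathbb R$ is continuously
differentiable and nondecreasing, and $S(b^*)=rb^*$ for some $b^*>0$. Real debt
obeys
\begin{equation}\label{debt}
\dot b=\rho(\pi)b-S(b)=\Phi(b)+F(\pi)b,\qquad \Phi(b)\equiv rb-S(b).
\end{equation}

\subsection{Equilibrium}

Define the discount factor and the present value of debt by
\[
\Delta(t)=e^{-\int_0^t\rho(\pi(t'))dt'}=e^{-rt+\theta(t)-\theta(0)},\qquad
q(t)=\Delta(t)b(t),
\]
so that
\begin{equation}\label{q}
\dot q=-\Delta S(b).
\end{equation}
Sticky prices make $b(0)=b_0$ predetermined, while $\theta(0)$ and $\pi(0)$ are
free. An \emph{equilibrium} is a solution of (\ref{real})--(\ref{debt}) on
$[0,\infty)$ with $\theta>\theta_{\min}$ and $b(0)=b_0$ that satisfies the
transversality condition $q(t)\to0$. A regime is \emph{globally determinate}
if no $b_0\in\mathbb R$ admits more than one equilibrium.

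\section{Global Dynamics}

\begin{theorem}\label{main}
A regime is globally determinate if and only if the following four conditions
hold.
\begin{enumerate}
\item[\textup{(M1)}] $R'(\pi)<1$ for every $\pi$.
\item[\textup{(M2)}] $\rho_\infty<0$, or else $\rho_\infty=0$ and condition
\textup{(B)} below holds.
\item[\textup{(F1)}] $b^*$ is the only solution of $S(b)=rb$.
\item[\textup{(F2)}] $\displaystyle\int_{|b|\geq1}\frac{|S(b)|}{b^2}\,db<\infty$.
\end{enumerate}
If \textup{(M1)} holds and another condition fails, some $b_0$ admits
uncountably many equilibria.
\end{theorem}

Condition (B) matters only for rules asymptotic to the line $R=\pi$. With
$\varrho(t)=\rho(\pi^*+e^{rt})$, it reads as follows.
\begin{enumerate}
\item[(B)] If $S$ takes a negative value, then
$\int_0^\infty\varrho\,dt<\infty$. If $S\geq0$, then
$\dot b=\varrho(t)b-S(b)$ has no solution that stays positive on a half-line
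$[T,\infty)$.
\end{enumerate}
Subsections 3.1 and 3.2 establish necessity, and subsection 3.3 establishes
sufficiency.

\subsection{Active Monetary Policy}

Suppose that (M1) fails. By strict convexity, $F\to+\infty$ at both ends of the
real line. Since $F(\pi^*)=0$ and $F'(\pi^*)\neq0$, there is a second zero
$\pi'$, and with it a second steady state of (\ref{real}). The real rate equals
$r$ at both steady states, so $b\equiv b^*$ makes each an equilibrium. No
surplus rule can therefore restore determinacy. This is the second steady state
of Benhabib, Schmitt-Groh\'{e} and Uribe (2001). Condition (M1) is assumed from
now on.

\subsection{Passive Monetary Policy without a Nominal Anchor}

The solutions of the real block (\ref{real}) are classified in Piergallini
(2026, Appendix D). Appendix A gives a short proof that needs no restriction on
the asymptotic slope.

\begin{lemma}\label{block}
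The steady state $(\theta^*,\pi^*)$ is a hyperbolic saddle. Its stable arm has
an upper branch, on which $\pi$ falls and $\theta$ rises, and a lower branch,
on which $\pi$ rises and $\theta$ falls. Convergence along both is exponential.
Every solution on $[0,\infty)$ off the stable arm is a \emph{hyperinflation}:
Eventually $\pi>\pi^*$, $\dot\pi>0$ and $(\pi-\pi^*)^2\geq ce^{rt}$.
\end{lemma}

I call a solution on the stable arm, including the steady state, a
\emph{convergent path}. Along it, $\Delta(t)e^{rt}$ has a positive limit and
$F$ keeps one sign, so that
\begin{equation}\label{intF}
\int_t^\infty|F|\,dt'=|\theta(t)-\theta^*|.
\end{equation}

\begin{lemma}\label{fiscal}
If \textup{(F1)} or \textup{(F2)} fails, some $b_0$ admits a continuum of
equilibria, all with convergent paths. If \textup{(F2)} fails, this is true of
$b_0=b^*$.
\end{lemma}

The origin of (F2) is visible in (\ref{q}), which gives
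$d\ln|q|/dt=-S(b)/b$. If $q$ has a nonzero limit, debt grows like $e^{rt}$, so
that $dt$ is proportional to $db/b$. The cumulative rate of repayment is then
measured by $\int S(b)b^{-2}db$. When this integral diverges, the rule itself
drives $q$ to zero, and transversality excludes nothing in that direction.

\begin{lemma}\label{hyper}
Assume \textup{(F1)} and \textup{(F2)}. If \textup{(M2)} holds, no equilibrium
is a hyperinflation. If \textup{(M2)} fails, some $b_0$ admits uncountably many
hyperinflationary equilibria.
\end{lemma}

Thus the real rate need not fall without bound, and it is enough that it turn
negative.\footnote{By Lemma~\ref{block}, discounted price-adjustment costs are
infinite along every hyperinflation. If equilibria are also required to have
finite costs, the same proofs give Theorem~\ref{main} with (M2) deleted.} The
two lemmas, proved in Appendices B and C, complete the proof of necessity.

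\subsection{Fiscal Dominance with Debt Feedback}

\begin{lemma}\label{value}
Assume \textup{(F1)} and \textup{(F2)}. Along each convergent path, exactly one
solution of \textup{(\ref{debt})} satisfies $q\to0$. It is positive and
converges to $b^*$. It is strictly decreasing on the upper branch and strictly
increasing on the lower branch.
\end{lemma}

Lemma~\ref{value}, proved in Appendix B, assigns one debt level to each point
of the stable arm. The system is autonomous and each branch is a single orbit,
so distinct points receive distinct debt levels. Together with
Lemmas~\ref{block} and \ref{hyper}, this completes the proof of
Theorem~\ref{main}.\footnote{When $\rho_\infty<0$, the proof of sufficiency uses
of the monetary rule only that $R\geq0$ and $R'<1$, so it covers nonconvex rules
and interest-rate pegs. It uses monotonicity of $S$ only to obtain
$S(b)/b\to0$, so it also covers nonmonotone rules with that property.}

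A linear rule satisfies (F2) only if $\alpha=0$, which recovers the dichotomy
of Piergallini (2026). Beyond linear rules the dichotomy fails. For
$\bar s,k>0$ and $0<\alpha<r$, the rule
\[
S(b)=\bar s+\alpha k\arctan(b/k)
\]
is strictly increasing and satisfies (F1) and (F2). As $k\to\infty$, it
converges uniformly on bounded sets to the indeterminate rule
$\bar s+\alpha b$. Boundedness is not needed either. If $|S(b)|$ is of exact
order $|b|/(\ln|b|)^\beta$ in both tails, (F2) holds precisely when $\beta>1$.
Both tails matter: A ceiling on surpluses does not deliver determinacy if
transfers grow linearly with the government's net assets.

The next result, proved in Appendix D, settles existence.

\begin{theorem}\label{range}
In a globally determinate regime, an equilibrium exists if and only if $b_0$
lies in an interval $(\underline b,\bar b)$, where
\[
0\leq\underline b<b^*<\bar b<b^*\,\frac{u'(y^*)}{u'(\bar y)}.
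\]
The equilibrium converges monotonically to $(y^*,\pi^*,b^*)$, and initial
inflation and output are strictly increasing in $b_0$. Moreover,
$\underline b=0$ if and only if $\Gamma_0=-\infty$. If $\rho_\infty=-\infty$,
then $\bar b\to b^*u'(y^*)/u'(\bar y)$ as $\gamma\to0$.
\end{theorem}

Excess debt can be absorbed only through low real rates. Their cumulative effect
equals the rise in log marginal utility along the path, and capacity limits that
rise. Hence no determinate regime accommodates every debt level, however
flexible prices are.

Piergallini (2026) also allows an exogenous, time-varying surplus. The integral
test is unchanged in that setting, as Appendix E shows, and his result is the
case $\psi(b)=\alpha b$ of the following one.

\begin{proposition}\label{tv}
Assume \textup{(M1)} and $\rho_\infty<0$. Let the surplus be
$\bar s(t)+\psi(b)$, where $\bar s$ is continuous and bounded,
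$\bar s\geq\underline s>0$, and $\psi$ is continuously differentiable with
$\psi(0)=0$ and $0\leq\psi'\leq\alpha<r$. The regime is globally determinate if
and only if $\psi$ satisfies \textup{(F2)}.
\end{proposition}

\subsection{Pure Fiscal Dominance under Calvo Pricing}

Now replace adjustment costs with Calvo pricing in its standard form (Yun,
1996). Firms are owned by households, hire in a common labor market and serve
all demand. They reset prices at Poisson rate $\chi>0$ and otherwise index them
to $\pi^*$. Take
\[
u(c)=\ln c,\qquad z(h)=-A\ln(1-h),\qquad f(h)=h,
\]
which satisfy the assumptions of Section 2 for every $A>0$. Monetary policy
satisfies (M1). The surplus is an exogenous, continuous and bounded function
$\bar s(t)\geq\underline s>0$. Under Rotemberg pricing and $\rho_\infty<0$,
this economy is globally determinate.

Let $x=\pi-\pi^*$, let $p$ be the relative reset price, and let
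$D=\int_0^1(P_j/P)^{-\epsilon}dj\geq1$ be price dispersion, which is
predetermined. Hours are $h=Dy<1$. With $\ell=(1-h)/y$, the real wage is
$A/\ell$. The price index, the dispersion index and the Euler equation give
\begin{equation}\label{c1}
x=\frac{\chi}{\epsilon-1}\,(1-p^{1-\epsilon}),\qquad
\dot D=\chi p^{-\epsilon}+(\epsilon x-\chi)D,\qquad \dot y=Fy.
\end{equation}
Set $a=A\epsilon/(\epsilon-1)$. Since $yu'(y)=1$, a resetting firm maximizes
$p^{1-\epsilon}M-\frac{\epsilon-1}{\epsilon}p^{-\epsilon}N$, where
\begin{equation}\label{c2}
M(t)=\int_t^\infty e^{-\int_t^{t'}[r+\chi-(\epsilon-1)x]}\,dt',\qquad
N(t)=\int_t^\infty e^{-\int_t^{t'}[r+\chi-\epsilon x]}\,\frac{a}{\ell(t')}\,dt'.
\end{equation}
The unique maximizer is $p=N/M$. An equilibrium from $(b_0,D_0)$ satisfies these
conditions with $M$ and $N$ finite, together with $\dot b=\rho(\pi)b-\bar s$ and
$q\to0$.

The function
\[
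H=F(\pi^*+x)+\epsilon x-\chi
\]
is strictly increasing in $x$. It equals $-\chi$ at $x=0$, and at
$x=\chi/(\epsilon-1)$ it equals $R(\pi^*+x)-R(\pi^*)>0$. Let $x_H$ be its zero,
and put
\[
g=\epsilon x_H-\chi=-F(\pi^*+x_H)>0,\qquad \rho_H=r-g,\qquad
a_0=\frac{\rho_H\,(x_H-g)}{g\,(\rho_H+x_H)}.
\]
At inflation $\pi^*+x_H$, dispersion grows asymptotically at rate $g$, output
falls at the same rate, and the real interest rate is $\rho_H$. I call an
equilibrium a \emph{dispersion trap} if lifetime utility is finite,
$\pi\to\pi^*+x_H$, $D\to\infty$ and $y\to0$.

\begin{theorem}\label{calvo}
\textup{(a)} Suppose that $g<r$ and $x_H>r+\frac32g$. In each of the following
cases there is a $b_0>0$ such that $(b_0,D_0)$ admits a continuum of dispersion
traps:
\begin{enumerate}
\item[\textup{(i)}] $a>0$ is arbitrary and $D_0$ is sufficiently large;
\item[\textup{(ii)}] $D_0\geq1$ is arbitrary, possibly $D_0=1$, and $a$ lies in
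an open interval around $a_0$ that may depend on $D_0$.
\end{enumerate}
\textup{(b)} If $g>r$, every equilibrium in which inflation converges has
$\pi\to\pi^*$.
\end{theorem}

The proof is in Appendix F. Since $H$ is increasing, $g<r$ is equivalent to
\begin{equation}\label{thr}
\rho\Big(\pi^*+\frac{\chi+r}{\epsilon}\Big)>0.
\end{equation}
Given (\ref{thr}), the second hypothesis of (a) holds whenever
$\chi/\epsilon\geq\frac52r$, because $x_H>\chi/\epsilon$. In annual terms, take
$r=0.04$, $\epsilon=6$ and $\chi=1$. Then
$\rho(\pi^*+1.04/6)\geq0.04-0.2\times1.04/6>0$ for every convex passive rule
with $R'(\pi^*)\geq0.8$, so part (a) applies to all such rules. If, for
example, $g=0.01$, then $x_H\approx0.168$ and $a_0\approx2.39$. This value of
$a$ puts hours at the target steady state at about 30 percent of the time
endowment.

The contrast with Theorem~\ref{main} has a simple source. Under Rotemberg
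pricing, inflation that stays away from the target must explode, and so it
eventually makes the real rate negative. Under Calvo pricing it can settle at a
finite level where the real rate is still positive. Surpluses then have a finite
present value, and the valuation equation places one restriction on a
two-dimensional set of paths.

\section{Discussion and Conclusion}

Under Rotemberg pricing, a nominal anchor does not require surpluses to ignore
debt. It requires a single stationary debt level and a response that falls
sufficiently short of proportionality in both tails. This has a consequence for
measurement. By Theorem~\ref{main}, a determinate rule and an indeterminate one
can coincide on any bounded range of debt. Even an exactly identified positive
response below $r$, observed on such a range, cannot tell them apart.

Under Calvo pricing, pure fiscal dominance is not sufficient. The central bank
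must also let the real rate fall far enough, and (\ref{thr}) marks the threshold
for dispersion traps under the conditions of Theorem~\ref{calvo}. These traps
rely on the usual Calvo requirement that firms with outdated prices serve demand
at a loss.

Some questions remain. Theorem~\ref{main} omits the degenerate case
$R'(\pi^*)=1$. Its proof that (M1) is necessary uses convexity and the
feasibility of the second steady state. Theorem~\ref{calvo} disproves global
uniqueness under Calvo pricing but does not characterize it. In particular, I
have not shown that equilibrium is unique when $g>r$.

\appendix

\section*{Appendix A. The Real Block}

\emph{Proof of Lemma~\ref{block}.} The Jacobian at the steady state has
determinant $-F'(\pi^*)G'(\theta^*)<0$, and its stable eigenvector has a nonzero
$\pi$-component. By the stable manifold theorem (Perko, 2001, Sec.~2.7), exactly
two nonconstant orbits converge to the steady state. They do so exponentially,
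one from each side of $\pi^*$.

Let $x=\pi-\pi^*$. Then $\ddot x=r\dot x+G'F$, and $xG'F>0$ for $x\neq0$. Along
a nonconstant solution, therefore,
\[
\frac{d}{dt}\big(e^{-rt}x\dot x\big)=e^{-rt}\big(\dot x^2+xG'F\big)>0.
\]
Suppose that $x\dot x<0$ for all $t$. If $x>0$, then $x$ falls, $\theta$ rises,
and $G=rx-\dot x>0$, so that $\theta<\theta^*$. The solution is monotone and
bounded, and hence converges to the steady state. The case $x<0$ is symmetric.

Otherwise $x\dot x\geq ce^{rt}$ from some date on, so $|x|$ increases and
eventually $x^2\geq ce^{rt}$ for some $c>0$. If $x\to-\infty$, then $R\geq0$
gives $\dot\theta\to-\infty$, contradicting $\theta>\theta_{\min}$. Hence
$x\to+\infty$. \qed

\section*{Appendix B. Debt along Convergent Paths}

I use the comparison principle for scalar differential equations without further
mention. Fix a convergent path. Since $S$ is nondecreasing, (\ref{q}) gives
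$d|q|/dt\leq\Delta|S(0)|$ almost everywhere. Every solution of (\ref{debt})
therefore exists for all $t\geq0$, and $q$ has a finite limit $q_\infty$.
Moreover,
\begin{equation}\label{tails}
\int_1^\infty\frac{|S|}{b^2}\,db=\infty\ \Rightarrow\ q_\infty\leq0,\qquad
\int_{-\infty}^{-1}\frac{|S|}{b^2}\,db=\infty\ \Rightarrow\ q_\infty\geq0.
\end{equation}
To see the first implication, suppose $q_\infty>0$. Then $b\geq ce^{rt}$
eventually, so $-\dot q$ is at least a positive multiple of $e^{-rt}S(ce^{rt})$.
The integral of this expression diverges, a contradiction. In the second case
$S\to-\infty$ as $b\to-\infty$, and the argument is symmetric.

\medskip
\emph{Proof of Lemma~\ref{fiscal}.} Suppose that (F2) fails at $+\infty$. Take
$b_0=b^*$ and any point of the lower branch. There $F>0$, so $b\geq b^*$ and
$q_\infty\geq0$. By (\ref{tails}), $q_\infty=0$. If (F2) fails at $-\infty$, use
the upper branch, along which $b\leq b^*$ and $q_\infty\leq0$.

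Suppose instead that $\Phi$ has zeros $b_1<b_2$. On some nondegenerate closed
interval $J\subset(b_1,b_2)$, either $\Phi\geq0$ throughout or $\Phi\leq0$
throughout. In the first case, take $b_0=b_2$ and a branch on which
$Fb_2\leq0$, so that $b\leq b_2$. While $b\in J$, we have
$\dot b\geq-|F|\max_J|b|$. By (\ref{intF}), debt cannot cross $J$ if the path
starts close enough to the steady state. It then stays bounded, and $q\to0$. In
the second case, take $b_0=b_1$ and a branch on which $Fb_1\geq0$, and argue
symmetrically. \qed

\medskip
\emph{Proof of Lemma~\ref{value}.} For large $b$, monotonicity gives
$0\leq S(b)/b\leq\int_b^\infty S(b')b'^{-2}db'$. The same bound applies to the
left tail if $S$ is unbounded below. Thus (F2) implies $S(b)/b\to0$ as
$|b|\to\infty$. By (F1), $\Phi(b)$ then has the sign of $b-b^*$. In particular,
$S(0)>0$ and $\Phi'(b^*)\geq0$.

\emph{Step 1: Divergent solutions violate transversality.} Since $F\to0$, for
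each $\varepsilon>0$ there are $c,T>0$ such that
\[
\operatorname{sgn}(b-b^*)\,\dot b\geq c(1+|b|)\qquad
\text{if }t\geq T\text{ and }|b-b^*|\geq\varepsilon.
\]
A solution therefore either converges to $b^*$, in which case $q\to0$, or
diverges with $|\dot b|\geq c|b|$ eventually. In the latter case, for large
$T$,
\[
\int_T^\infty\Big|\frac{d\ln|q|}{dt}\Big|\,dt
=\int_T^\infty\Big|\frac{S(b)}{b}\Big|\,dt
\leq\frac1c\int_{|b|\geq1}\frac{|S(b)|}{b^2}\,db<\infty,
\]
so that $q_\infty\neq0$.

\emph{Step 2: Existence.} As $S$ grows at most linearly, solutions extend
backward as well as forward. The initial debts leading to $+\infty$ and to
$-\infty$ thus form disjoint, nonempty open sets. Some solution must therefore
converge to $b^*$. It is positive, because $\dot b<0$ at $b=0$.

\emph{Step 3: Uniqueness.} A convergent solution satisfies
$d|b-b^*|/dt\geq-|F|b$. By (\ref{intF}), $|b-b^*|\leq C|\theta-\theta^*|$, which
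decays exponentially. The difference $d$ of two convergent solutions satisfies
$\dot d=[\Phi'(b^*)+o(1)]d$. Since $\Phi'(b^*)\geq0$, it can decay exponentially
only if it vanishes.

\emph{Step 4: Monotonicity.} On the upper branch, $\rho(\pi(t))$ increases to
$r$. Suppose that $\dot b(t_0)\geq0$, and let $b_1=b(t_0)>0$. Then
$\rho(\pi(t))b_1\geq S(b_1)$ for all $t\geq t_0$, so $b\geq b_1$ forever. Also
$rb_1>S(b_1)$, so $b_1>b^*$. This contradicts $b\to b^*$. On the lower branch
all inequalities other than $b_1>0$ are reversed. \qed

\section*{Appendix C. Hyperinflations}

\emph{Proof of Lemma~\ref{hyper}.} Recall that $S(0)>0$ and $S(b)/b\to0$.

\emph{Step 1: No equilibrium has $\inf_t\Delta>0$.} In such an equilibrium
$q\to0$ would force $b\to0$. By (\ref{q}), $\dot q\leq-c$ eventually, which is
impossible. This settles the case $\rho_\infty<0$.

\emph{Step 2: The case $\rho_\infty>0$.} Choose $k>0$ with
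$\rho_\infty k>S(k)$. Along any hyperinflation, $\dot b<0$ at $b=0$ and
$\dot b>0$ at $b=k$. The initial values in $[0,k]$ that leave through the two
ends form disjoint, nonempty, relatively open sets. Hence some solution remains
in $[0,k]$. Since $\Delta\to0$, it satisfies transversality.

\emph{Step 3: The case $\rho_\infty=0$.} Along a hyperinflation $\rho>0$ and
$\dot\theta\to r$. For large $t$, therefore,
$0<-G\leq Ce^{rt}\Delta$. Put $\tau=r^{-1}\ln x$, so that
$\rho(\pi)=\varrho(\tau)$ and $\dot\tau=1-G/(rx)$. From $\dot\tau>1$ we get
$x\geq ce^{rt}$, and then
\[
1<\dot\tau\leq1+C\Delta .
\]
Let $\Delta_0(\tau)=\exp(-\int_0^\tau\varrho)$. Because
$\int_0^\infty\rho\Delta\,dt\leq1$, the ratio $\Delta(t)/\Delta_0(\tau(t))$
stays between two positive constants. Thus $\Delta\to0$ if and only if
$\int\varrho=\infty$, and $\Delta$ is integrable if and only if $\Delta_0$ is.

Suppose that $S(-k)<0$ for some $k>0$. If $\int\varrho<\infty$, Step 1 applies.
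If $\int\varrho=\infty$, then $\Delta\to0$, and $[-k,0]$ is forward invariant for
large $t$. This gives a solution with $q\to0$.

Suppose that $S\geq0$. Then $q$ is nonincreasing, so $q\to0$ requires $b\geq0$,
and in fact $b>0$ because $S(0)>0$. Conversely, suppose that a positive solution
exists on $[T,\infty)$. Start from the infimum of the values $b(T)$ of such
solutions. The resulting solution is nonnegative, so $q_\infty\geq0$. By
(\ref{q}), the gap between the present values of two solutions never widens. If
$q_\infty>0$, a slightly lower start would thus remain positive, a
contradiction. Hence a solution with $q\to0$ exists exactly when a positive
solution does.

It remains to compare (\ref{debt}) with $\dot b=\varrho(t)b-S(b)$. A positive
solution of either equation makes its discount factor integrable, since
$S(b)\geq S(0)>0$. Then $\Delta$ is integrable, $\tau-t$ is bounded, and
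\[
\varrho(t+L)\leq\rho(\pi(t))\leq\varrho(t-L)
\]
for some $L$ and all large $t$. The existence of a positive solution on a
half-line survives a time shift and an increase in the interest rate. So one
equation has such a solution if and only if the other does. In sum, no
hyperinflation supports an equilibrium if (B) holds, and every one does if (B)
fails.

\emph{Step 4: Counting.} Suppose that (M2) fails, so that $\rho>0$. Start
(\ref{real}) at $(\theta^*,\pi_0)$ with $\pi_0>\pi^*$. Then $x\dot x>0$ and
$0<\dot\theta<r$ thereafter, so the solution exists for all $t$ and is a
hyperinflation. Different values of $\pi_0$ give disjoint forward orbits. By
Steps 2 and 3, each orbit carries an equilibrium. Its debt is not constant, since
$\rho(\pi(t))$ is strictly decreasing and $S(0)\neq0$, so it takes a rational
value. The system is autonomous, and we may restart it at that date. There are
uncountably many orbits and countably many rationals, so one value of $b_0$
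serves uncountably many orbits. \qed

\section*{Appendix D. The Range of Initial Debt}

\emph{Proof of Theorem~\ref{range}.} By Lemma~\ref{value}, debt runs
monotonically through an interval $(b^*,\bar b)$ along the full upper branch, and
through $(\underline b,b^*)$ along the full lower branch, with
$\underline b\geq0$. The statements on existence and monotonicity follow.

\emph{The ceiling.} Follow the upper branch backward. Inflation rises, so
$\dot\theta\geq c$, and the branch ends in finite time. It can end only with
$\theta\downarrow\theta_{\min}$, because $\pi$ cannot blow up while $G$ is
bounded. On this branch
\[
\frac{d}{dt}(e^\theta b)=e^\theta\Phi(b)>0,
\]
so $e^{\theta_{\min}}\bar b<e^{\theta^*}b^*$. This is the stated bound.

\emph{Sharpness.} Write $G=G_1/\gamma$. Fix
$\varepsilon\in(0,\theta^*-\theta_{\min})$ and $L>0$, and let
$F_L=|F(\pi^*+L)|$. Suppose that $x\leq L$ when $\theta=\theta^*-\varepsilon$.
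For the next $\varepsilon/(2F_L)$ units of time,
$\theta\leq\theta^*-\varepsilon/2$ and
$\dot x\leq rL-G_1(\theta^*-\varepsilon/2)/\gamma$. For small $\gamma$ this makes
$x$ negative, which is impossible.

For small $\gamma$, then, $x>L$ on the part of the branch where
$\theta\leq\theta^*-\varepsilon$. That part lasts at most
$(\theta^*-\theta_{\min})/F_L$. On it,
$e^\theta\Phi(b)\leq re^{\theta^*}b^*$, and at its end $b>b^*$. Hence
\[
e^{\theta_{\min}}\bar b\geq e^{\theta^*-\varepsilon}b^*
-re^{\theta^*}b^*(\theta^*-\theta_{\min})/F_L .
\]
Let $\gamma\to0$, and then $L\to\infty$ and $\varepsilon\to0$. The claim follows
because $F_L\to\infty$ when $\rho_\infty=-\infty$.

\emph{The floor.} On the lower branch $rx>G>\Gamma_0$ and $\dot b>0$. If
$\Gamma_0$ is finite, then $\rho(\pi^*+\Gamma_0/r)\,b>S(b)\geq S(0)$, so that
$\underline b>0$.

Let $\Gamma_0=-\infty$ and follow the branch backward. Then $\theta\to\infty$.
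Otherwise $rx>G$ would confine the orbit to a compact set, and it would exist for
all negative time with $\dot\theta\leq-c$. Using $\theta$ as the independent
variable,
\[
\frac{dx}{d\theta}=\frac{G-rx}{F},\qquad
\frac{db}{d\theta}=-b-\frac{\Phi(b)}{F}.
\]
If $x$ were bounded, the first equation would give $dx/d\theta\to-\infty$, a
contradiction. So $x\to-\infty$ and $F\to\infty$. The second equation then gives
$db/d\theta\to-\underline b$. Since $b$ converges, $\underline b=0$. \qed

\section*{Appendix E. Time-Varying Surpluses}

\emph{Proof of Proposition~\ref{tv}.} Step 1 of Appendix C excludes
hyperinflations, since the surplus exceeds $\underline s/2$ near $b=0$.

Along a convergent path, $\rho-\alpha\geq c>0$ for large $t$. Every debt solution
is therefore bounded or diverges with $|\dot b|$ at least proportional to $|b|$.
The argument of Step 2 of Appendix B gives a bounded solution. It is unique
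because differences between solutions grow exponentially. It is positive because
a solution that reaches zero stays below zero and eventually has
$\dot b\leq-\underline s$.

Take two convergent paths with $\pi_1(0)<\pi_2(0)$. The stable arm is
parametrized by $\pi$, so $\pi_1<\pi_2$ and $\rho_1>\rho_2$ at every date. The
difference $d=b_1-b_2$ of their bounded solutions satisfies
\[
\dot d=(\rho_1-\tilde\alpha(t))\,d+(\rho_1-\rho_2)b_2,\qquad
0\leq\tilde\alpha(t)\leq\alpha.
\]
If $d(0)\geq0$, then $d$ becomes positive and grows exponentially. Hence
$b_1(0)<b_2(0)$.

If $\psi$ satisfies (F2), Step 1 of Appendix B excludes all unbounded solutions,
and determinacy follows. If (F2) fails at $+\infty$, note that (\ref{tails})
holds for $\psi$, because $\Delta\bar s$ is integrable. Every solution above the
bounded one then has $q_\infty=0$. The initial debt $b_2(0)$ is thus compatible
with every convergent path below $\pi_2$. Failure at $-\infty$ is symmetric. \qed

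\section*{Appendix F. Dispersion Traps}

\emph{Proof of Theorem~\ref{calvo}(a).} Regard $x$, $F$ and $H$ as functions of
$p$. Differentiating (\ref{c2}), $p=N/M$ and $\ell=1/y-D$ gives
\begin{equation}\label{sys}
\dot p=\frac pM-px-\frac{a}{M\ell},\qquad
\dot\ell=-F\ell-\chi p^{-\epsilon}-DH,\qquad
\dot M=[r+\chi-(\epsilon-1)x]M-1.
\end{equation}
These equations and the equation for $D$ in (\ref{c1}) form an autonomous system.

\medskip
\emph{Step 1: Coordinates.} Let $p_H$ correspond to $x_H$, so that
$\chi p_H^{1-\epsilon}=x_H-g>0$. Define
\[
M_H=\frac{1}{\rho_H+x_H},\qquad K=p_H\Big(\frac1M-x_H\Big),\qquad
K_H=p_H\rho_H>0,\qquad n=\frac{\ell MK}{a},
\]
and
\[
\xi=p-p_H,\qquad v=n-1,\qquad m=M-M_H,\qquad w=1-\frac1n .
\]
Below, $o(\cdot)$ and $O(\cdot)$ refer to $(\xi,v,m,1/D)\to0$. They are uniform
for $a$ in compact subsets of $(0,\infty)$. System (\ref{sys}) becomes
\begin{align*}
\dot\xi&=Kw+[\beta+o(1)]\,\xi, & \beta&=r-x_H,\\
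\dot v&=-\frac{MK}{a}\,DH+gv+\zeta+O(|\xi|+|m|), & \zeta&=g\,(1-a_0/a),\\
\dot m&=m/M_H+O(|\xi|), & \dot D/D&=g+o(1).
\end{align*}
Here I used $dx/dp=\chi p^{-\epsilon}$, which gives
$\beta=1/M_H-x_H-\chi p_H^{1-\epsilon}$, and the identity
$M_HK_H\chi p_H^{-\epsilon}=ga_0$. If $a=a_0$, then $\xi=v=m=0$ is an exact
solution from any $D_0\geq1$, with $\dot D>0$.

\medskip
\emph{Step 2: A Lyapunov function.} The pair $(\xi,v)$ oscillates with frequency
of order $\sqrt D$. Measure its amplitude by
\[
E=E_1+E_2,\qquad E_1=\frac{DM}{a}\int_{p_H}^pH\,dp',\qquad E_2=n-1-\ln n .
\]
Since $H'(p_H)>0$, the function $E$ is comparable to $D\xi^2+v^2$. Hence
$|\xi|=O(\sqrt{E/D})$, and both $\xi v$ and $\xi^2$ are $o(E)$. Also
$(DM/a)H\xi=[2+o(1)]E_1$ and $wv=[2+o(1)]E_2$. Differentiation gives
\begin{align*}
\dot E_1&=(g+2\beta)E_1+\frac{MK}{a}\,DHw+o(E),\\
\dot E_2&=2gE_2-\frac{MK}{a}\,DHw+\zeta w+o(E)+O(|m|\sqrt E),\\
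\frac{d}{dt}\frac{\xi}{K_H}&=w+O\big(|\xi|+|m|\sqrt E\big),\\
\frac{d}{dt}\frac{\xi v}{2K_H}&=E_2-E_1+o(E)+O\big((|\zeta|+|m|)|\xi|\big).
\end{align*}
The terms in $DHw$ cancel exactly in $\dot E$. Set
\[
W=E-\frac{\zeta\xi}{K_H}+\Big(\beta-\frac g2\Big)\frac{\xi v}{2K_H}.
\]
The term $\zeta w$ cancels in $\dot W$, and both $E_1$ and $E_2$ receive the
coefficient $\beta+\frac32g=-\kappa$, where $\kappa=x_H-r-\frac32g>0$. Thus there
are $\varepsilon_0>0$ and $C\geq1$ such that, in the region $\mathcal N$ where
$|\xi|,|v|,|m|,1/D\leq\varepsilon_0$,
\begin{gather*}
C^{-1}(D\xi^2+v^2)\leq E\leq C(D\xi^2+v^2),\qquad
|W-E|\leq\tfrac18E+C|\zeta|\sqrt{E/D},\\
\dot W\leq-\tfrac\kappa2E+C\big(|m|+|\zeta|/\sqrt D\big)\sqrt E,\qquad
|\dot m-m/M_H|\leq C|\xi|.
\end{gather*}
Shrinking $\varepsilon_0$ if necessary, we also have in $\mathcal N$ that
$\dot D\geq gD/2$, and that $\rho(\pi)$ and $r+\chi-\epsilon x$ are at least
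$\rho_H/2$.

\medskip
\emph{Step 3: Solutions that stay in $\mathcal N$.} This step applies the exit
argument of Wa\.{z}ewski (1947). Fix $\Lambda>M_HC\sqrt{2C}$ and
$\nu=\min\{1/4,\kappa/12\}$. Take $\delta>0$ small and $D_1$ large, subject to
\begin{equation}\label{small}
C\Lambda/\sqrt{D_1}\leq\nu,\qquad C|\zeta|/\sqrt{D_1}\leq\nu\delta,
\end{equation}
and let $\bar m=\Lambda\delta/\sqrt{D_1}$. Here small and large mean that points
of $\mathcal N$ with $E\leq2\delta^2$, $|m|\leq\bar m$ and $D\geq D_1$ are
interior to $\mathcal N$.

For $D\geq D_1$ and $|m|\leq\bar m$, Step 2 gives $|W-E|\leq E/4+\delta^2/8$.
Three facts follow.
\begin{enumerate}
\item If $W\leq\delta^2$, then $E\leq\frac32\delta^2$.
\item If $W=\delta^2$, then $E\geq0.7\delta^2$, so that
$\dot W\leq\sqrt E\,(-\frac\kappa2\sqrt E+2\nu\delta)<0$.
\item If $W\leq\delta^2$ and $|m|=\bar m$, then $C|\xi|<\bar m/M_H$, so that
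$\dot m$ is nonzero and has the sign of $m$.
\end{enumerate}
In the section $D=D_1$, consider the box
\[
\mathcal Q=\Big\{|\xi|\leq\frac{\delta}{2\sqrt{CD_1}},\quad
|v|\leq\frac{\delta}{2\sqrt C},\quad |m|\leq\bar m\Big\}.
\]
On it $E\leq\delta^2/2$, and so $W<\delta^2$. A solution starting in $\mathcal Q$
keeps $W<\delta^2$ as long as $|m|\leq\bar m$. It therefore either exits
transversally through $m=\pm\bar m$ or stays in $\mathcal N$ forever. The sets
$O_\pm$ of initial points that exit through the two faces are disjoint and
relatively open, and they contain the respective faces. Hence
$Z=\mathcal Q\setminus(O_+\cup O_-)$ is compact and disconnects the interior of
$\mathcal Q$.

\medskip
\emph{Step 4: Each point of $Z$ gives a dispersion trap.} Along its solution,
$D\to\infty$ and $E$ is bounded, so $\xi\to0$. The variables $M$, $N=pM$, $\ell$
and $1/\ell$ are bounded. The discount rates in (\ref{c2}) are bounded below by
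positive constants, so $M$ and $N$ equal the integrals in (\ref{c2}). Further,
$y=1/(\ell+D)\to0$ and $h=Dy<1$. Both $\ln y$ and $\ln(1-h)$ grow at most
linearly in absolute value, so lifetime utility is finite. Transversality holds
exactly when $b_0$ equals
\[
V=\int_0^\infty\Delta(t)\bar s(t)\,dt>0.
\]
Since $\Delta\leq e^{-\rho_Ht/2}$, dominated convergence shows that $V$ is
continuous on $Z$. Distinct points of $Z$ give distinct paths of $(y,\pi)$,
because those paths determine $p$, $D$, $\ell$ and $M$.

\medskip
\emph{Step 5: A continuum with the same initial debt.} I use two results of
Hurewicz and Wallman (1941). First, $\mathbb R^3$ cannot be disconnected by a set
of topological dimension at most one (Theorem IV.4). Hence $\dim Z\geq2$. Second,
a closed continuous map of separable metric spaces $V:Z\to Y$ satisfies
$\dim Z\leq\dim Y+\sup_{b\in Y}\dim V^{-1}(b)$ (Theorem VI.7). With
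$Y\subset\mathbb R$, some level set of $V$ has positive dimension. It is compact
and uncountable, and so has the cardinality of the continuum.

For case (i), fix $a$ and a small $\delta$. Then (\ref{small}) holds for every
sufficiently large $D_1$, and we take $D_0=D_1$.

For case (ii), fix $D_0$ and a large $D_1>D_0$ satisfying the first inequality in
(\ref{small}). When $a=a_0$, the exact solution of Step 1 joins the sections
$D=D_0$ and $D=D_1$ and is transversal to both. For small $\delta$ and $a$ near
$a_0$, the backward flow therefore maps $\mathcal Q$ homeomorphically into the
section $D=D_0$. Shrinking the interval of values of $a$ secures the second
inequality in (\ref{small}). Steps 4 and 5 now apply to the image of $Z$, since
the added time intervals are uniformly bounded. \qed

\medskip
\emph{Proof of Theorem~\ref{calvo}(b).} Let $x\to x_\infty\neq0$. If
$x_\infty<0$, output grows without bound, contradicting $y\leq h<1$. So
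$x_\infty>0$, and $y\to0$ exponentially. By (\ref{c1}),
\[
\dot h=\chi p^{-\epsilon}y+Hh.
\]
If $x_\infty>x_H$, hours diverge, which is infeasible. If $x_\infty=x_H$, the
real rate tends to $r-g<0$, and $\dot q=-\Delta\bar s$ contradicts
transversality.

If $0<x_\infty<x_H$, then $h\to0$, so $1/\ell=y/(1-h)$ is integrable. Both $p$
and $M$ have positive limits, and hence so does $N$. By (\ref{c2}), the function
\[
\tilde N(t)=N(t)\exp\Big(-\int_0^t(r+\chi-\epsilon x)\,dt'\Big)
\]
is the tail of a convergent integral and tends to zero. But
$d\ln\tilde N/dt=-a/(\ell N)$ is integrable, a contradiction. \qed

\section*{References}

\begin{description}
\item Benhabib, J., S. Schmitt-Groh\'{e} and M. Uribe (2001), ``The Perils of
Taylor Rules,'' \emph{Journal of Economic Theory} 96, 40--69.

\item Bohn, H. (1998), ``The Behavior of U.S. Public Debt and Deficits,''
\emph{Quarterly Journal of Economics} 113, 949--963.

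\item Calvo, G. A. (1983), ``Staggered Prices in a Utility-Maximizing
Framework,'' \emph{Journal of Monetary Economics} 12, 383--398.

\item Canzoneri, M., R. Cumby and B. Diba (2001), ``Is the Price Level
Determined by the Needs of Fiscal Solvency?'' \emph{American Economic Review}
91, 1221--1238.

\item Cochrane, J. H. (2023), \emph{The Fiscal Theory of the Price Level},
Princeton: Princeton University Press.

\item Hirano, T. and A. A. Toda (2024), ``Rational Bubbles: A Clarification,''
arXiv:2407.14017.

\item Hurewicz, W. and H. Wallman (1941), \emph{Dimension Theory}, Princeton:
Princeton University Press.

\item Kaplan, G. (2026), ``A Note on Equilibrium Uniqueness in New Keynesian
Models and Implications for the Fiscal Theory of the Price Level,''
\emph{Journal of Macroeconomics} 90, 103814.

\item Leeper, E. M. (1991), ``Equilibria under `Active' and `Passive' Monetary
and Fiscal Policies,'' \emph{Journal of Monetary Economics} 27, 129--147.

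\item Marsal, A., K. Rabitsch and L. Kaszab (2023), ``From Linear to Nonlinear:
Rethinking Inflation Dynamics in the Calvo Pricing Mechanism,'' Department of
Economics Working Paper 350, Vienna University of Economics and Business.

\item Montrucchio, L. (2004), ``Cass Transversality Condition and Sequential
Asset Bubbles,'' \emph{Economic Theory} 24, 645--663.

\item Perko, L. (2001), \emph{Differential Equations and Dynamical Systems},
3rd ed., New York: Springer.

\item Piergallini, A. (2012), ``Non-Linear Fiscal Regimes and Interest Rate
Policy,'' MPRA Paper 42671.

\item Piergallini, A. (2026), ``Fiscal Dominance and Global Determinacy,''
arXiv:2610.32963.

\item Rotemberg, J. J. (1982), ``Sticky Prices in the United States,''
\emph{Journal of Political Economy} 90, 1187--1211.

\item Wa\.{z}ewski, T. (1947), ``Sur un principe topologique de l'examen de
l'allure asymptotique des int\'{e}grales des \'{e}quations diff\'{e}rentielles
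ordinaires,'' \emph{Annales de la Soci\'{e}t\'{e} Polonaise de
Math\'{e}matique} 20, 279--313.

\item Yun, T. (1996), ``Nominal Price Rigidity, Money Supply Endogeneity, and
Business Cycles,'' \emph{Journal of Monetary Economics} 37, 345--370.
\end{description}

\end{document}
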